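\documentclass{article}
\usepackage{a4wide,amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[small]{titlesec}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Th}{Theorem}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Sco}[Th]{Scholium}
\newtheorem*{ThA}{Theorem A}
\newtheorem*{ThB}{Theorem B}
\newtheorem*{ThC}{Theorem C}
\def\Remark{\smallskip\noindent{\it Remark.~}}
\def\Example{\smallskip\noindent{\it Example.~}}

\def\QQ{\mathbb Q}\def\ZZ{\mathbb Z}\def\RR{\mathbb R}\def\CC{\mathbb C}
\def\Zl{\mathbb Z_\ell}\def\Ql{\mathbb Q_\ell}
\def\gp{{\mathfrak p}}\def\gP{{\mathfrak P}}\def\gq{{\mathfrak q}}
\def\gQ{{\mathfrak Q}}\def\gl{{\mathfrak l}}\def\gL{{\mathfrak L}}
\def\gr{{\mathfrak r}}\def\gm{{\mathfrak m}}\def\gb{{\mathfrak b}}
\def\cA{\mathcal A}\def\cC{\mathcal C}\def\cU{\mathcal U}
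\def\Gal{\operatorname{Gal}}\def\Spl{\operatorname{Spl}}

\begin{document}

\title{\Large\bf Note on the $\mu$-invariant and completely split places}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
\noindent{\bf Résumé.} L'invariant $\mu$ d'une $\Zl$-extension est-il nul dès que seul un nombre fini de places s'y décomposent complètement~? Nous répondons par la négative pour tout premier $\ell$, même au-dessus d'un corps cyclotomique, puis même lorsque toutes les places finies étrangères à $\ell$ sont finiment décomposées. Pour $\ell=2$, une seule place finie complètement décomposée suffit~; il en va de même pour tout $\ell$ sous l'indépendance algébrique des logarithmes $\ell$-adiques.

\medskip
\noindent{\bf Abstract.} Does the $\mu$-invariant of a $\Zl$-extension vanish as soon as only finitely many places split completely in it? We show that the answer is negative for every prime $\ell$, even over a cyclotomic field. It remains negative if every finite place prime to $\ell$ is required to be finitely decomposed. For $\ell=2$ we obtain arbitrarily large $\mu$ with exactly one completely split finite place. The same holds for every $\ell$ under the algebraic independence of $\ell$-adic logarithms.\par}

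\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $K_\infty=\bigcup K_n$ be a $\Zl$-extension of a number field $K$. For large $n$, the exponent of $\ell$ in the class number of $K_n$ is given by Iwasawa's formula
\[
\mu\ell^n+\lambda n+\nu .
\]
Iwasawa conjectured that $\mu=0$ for the cyclotomic $\Zl$-extension. For abelian $K$ this is the theorem of Ferrero and Washington \cite{FW}, and Washington \cite{Wa} proved in the same case that the $p$-part of the class number is bounded for every prime $p\ne\ell$.

For other $\Zl$-extensions $\mu$ can be arbitrarily large, as Iwasawa discovered in 1973 \cite{Iw}. His argument starts from a tower in which {\em infinitely many} places split completely, such as the anticyclotomic tower of an imaginary quadratic field, and ramifies enough of them in an auxiliary extension. The same starting point is used by Ozaki \cite{Oz} to prescribe $\mu$, by Hubbard and Washington \cite{HW} to compute it, and by Hajir and Maire \cite{HM} in non-commutative towers. The last two authors stress the link between the size of $\mu$ and complete splitting. In the cyclotomic tower, at the other extreme, no finite place splits completely.

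These results leave open the following question.
\begin{center}
{\em If only finitely many places split completely in $K_\infty/K$, must $\mu$ vanish?}
\end{center}
A count of parameters speaks in its favour. Let $K$ be totally imaginary with $r$ complex places. Under Leopoldt's conjecture its $\Zl$-extensions form a projective space of dimension $r$. This is enough to force $r$ places prime to $\ell$ to split completely, whereas Iwasawa's argument needs $r+1$.

We show that the answer is nevertheless negative. To our knowledge, the towers constructed below are the first with $\mu>0$ and finitely many completely split places.\medskip

-- First, the theorems of Ferrero--Washington and of Washington both fail for such towers over abelian fields:

\begin{ThA}[Theorem \ref{tame}]
Let $\ell$ be a prime and $D\ge2$ an integer. There are a cyclotomic field $L$ and a $\Zl$-extension $L_\infty/L$, ramified at every place above $\ell$, in which only finitely many places split completely, such that $D^{2\ell^n}$ divides $[L:\QQ]\,h(L_n)$ for all $n$. In particular, $\mu$ can be arbitrarily large.
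\end{ThA}

-- Secondly, one can do without any completely split finite place prime to $\ell$, and keep the number of completely split places fixed while $\mu$ grows:

\begin{ThB}[Theorem \ref{wild}]
For every prime $\ell$ there are $\Zl$-extensions of number fields with arbitrarily large $\mu$ in which every finite place prime to $\ell$ is finitely decomposed. The number of completely split finite places in these extensions is exactly $16$ if $\ell$ is odd, and exactly $1$ if $\ell=2$.
\end{ThB}

Here $\mu$ stays large for the quotient of the Iwasawa module in which all places split. It follows that Conjecture A of Coates and Sujatha does not extend to these towers (Corollary \ref{fine}).\medskip

-- Finally, the number $16$ is only due to the transcendence theorem that we use:

\begin{ThC}[Theorem \ref{one}]
Assume that $\QQ$-linearly independent $\ell$-adic logarithms of algebraic numbers are algebraically independent. Then there are $\Zl$-extensions with arbitrarily large $\mu$ in which exactly one finite place splits completely.
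\end{ThC}

Theorems A and B are unconditional. We prove nothing about towers with no completely split finite place, a case which contains Iwasawa's conjecture.\medskip

Both constructions add together characters coming from several subfields. Each component, apart from the cyclotomic one, vanishes at many places for Galois-theoretic reasons, so that splitting conditions cost fewer parameters than expected. The components are chosen so that these reasons never apply to all of them at an unwanted place. A transcendence theorem then limits accidental vanishing.

Two ingredients are borrowed. The lower bound for class numbers (Proposition \ref{bound}) is a variant of Iwasawa's count in \cite{Iw}. The use of Waldschmidt's theorem to bound the set of completely split places goes back to Emsalem \cite{Em}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Completely split places and class numbers}

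Throughout, $\ell$ is an arbitrary prime. A finite place is {\em wild} if it divides $\ell$ and {\em tame} otherwise. For a number field $K$:\smallskip

\noindent$\bullet$ $J_K$ is the idèle group, $E_K$ the unit group and $h(K)$ the class number.\smallskip

\noindent$\bullet$ $U_\gp$ is the unit group of the completion $K_\gp$, and $U_\ell=\prod_{\gp\mid\ell}U_\gp$.\smallskip

\noindent$\bullet$ $\cU_K=\prod_{v\mid\infty}K_v^\times\prod_\gp U_\gp$ is the group of unit idèles.\smallskip

\noindent$\bullet$ $\Spl(K_\infty/K)$ is the set of finite places which split completely in a $\Zl$-extension $K_\infty/K$. Every other finite place has an open decomposition group, that is, it is finitely decomposed.\smallskip

\noindent$\bullet$ $\cC(K_\infty)$ is the Galois group of the maximal unramified abelian pro-$\ell$-extension of $K_\infty$, and $\cC'(K_\infty)$ is its quotient by all the decomposition groups. Both are finitely generated torsion modules over $\Lambda=\Zl[[\Gal(K_\infty/K)]]$. The invariant $\mu(K_\infty/K)$ is that of $\cC(K_\infty)$.\smallskip

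We view $\overline\QQ$ inside $\overline\QQ_\ell$ and write $\log$ for Iwasawa's logarithm. Thus $\log x=0$ if and only if some positive power of $x$ lies in $\ell^\ZZ$.

\subsection{Reminders on $\ell$-adic characters}

By a {\em character} of $K$ we mean a continuous homomorphism $\varphi:J_K/K^\times\to\Ql$. We write $\varphi_\gp$ and $\varphi_\ell$ for its restrictions to $K_\gp^\times$ and to $U_\ell$. By class field theory, a non-zero character cuts out a $\Zl$-extension $K_\varphi/K$. A finite place $\gp$ is unramified in it if and only if $\varphi_\gp(U_\gp)=0$, and splits completely if and only if $\varphi_\gp=0$. A tame place $\gq$ is always unramified, and $\varphi(\gq)$ denotes the value of $\varphi_\gq$ on a uniformizer.

\begin{Lem}\label{char}
\begin{itemize}
\item[(i)] The map $\varphi\mapsto\varphi_\ell$ identifies the characters of $K$ with the continuous homomorphisms $U_\ell\to\Ql$ that vanish on $E_K$. If $\gq$ is tame and $\gq^h=(x)$, then $h\varphi(\gq)=-\varphi_\ell(x)$.
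\item[(ii)] Let $L/K$ be finite and let $\gP\mid\gp$. Then $(\varphi\circ N_{L/K})_\gP=0$ if and only if $\varphi_\gp=0$. Hence $\Spl(LK_\infty/L)$ is the set of places above $\Spl(K_\infty/K)$.
\end{itemize}
\end{Lem}

\begin{proof}
The subgroup $\cU_K/E_K$ of $J_K/K^\times$ is open of finite index, and $\Ql$ is uniquely divisible. So every continuous homomorphism from this subgroup to $\Ql$ extends uniquely. Such a homomorphism kills the archimedean factors and the tame units. The formula in (i) says that $\varphi$ vanishes on the principal idèle $x$.

For (ii), the group $N(L_\gP^\times)$ has finite index in $K_\gp^\times$, and $\Ql$ is torsion-free. Moreover $\varphi\circ N_{L/K}$ cuts out $LK_\varphi$.
\end{proof}

\subsection{Reminders on matrices of logarithms}

We need two classical results.

\begin{Th}\label{trans}
Let $M$ be a $d\times t$ matrix whose entries are $\ell$-adic logarithms of non-zero algebraic numbers.
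\begin{itemize}
\item[(i)] {\rm(Waldschmidt \cite{Wd}.)} If the $dt$ entries are linearly independent over $\QQ$, then $M$ has rank at least $dt/(d+t)$.
\item[(ii)] {\rm(Six exponentials theorem, see \cite{Se}.)} If $(d,t)=(3,2)$, the rows are linearly independent over $\QQ$, and so are the columns, then $M$ has rank $2$.
\end{itemize}
\end{Th}

Both follow from the Waldschmidt--Masser theorem, of which \cite{Da} gives an account. Theorem C alone depends on the following stronger statement.\medskip

\noindent{\bf Hypothesis (AI).} {\em Any $\ell$-adic logarithms of non-zero algebraic numbers which are linearly independent over $\QQ$ are algebraically independent over $\QQ$.}\medskip

This is a special case of the $\ell$-adic Schanuel conjecture. According to \cite{VP}, a proof of that conjecture was announced by OpenAI in December 2026. We do not rely on the announcement, and we keep (AI) as a hypothesis.

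\subsection{A lower bound for class numbers}

Let $K$ be totally imaginary with $r$ complex places, and let $K_\infty/K$ be a $\Zl$-extension. Fix a finite subset $T$ of $\Spl(K_\infty/K)$ and an integer $D\ge2$. For each $\gp\in T$, let $w_\gp\ge0$ be an integer such that $U_\gp$ has a quotient isomorphic to $(\ZZ/D\ZZ)^{w_\gp}$. Two choices will be used:
\begin{itemize}
\item $w_\gp=1$, when $N\gp\equiv1\pmod D$;
\item $w_\gp=[K_\gp:\Ql]$, when $\gp$ is wild and $D$ is a power of $\ell$.
\end{itemize}
We call $\delta=\sum_{\gp\in T}w_\gp-r$ the {\em excess}.

\begin{Prop}\label{bound}
Suppose $\delta>0$. Let $L/K$ be a finite extension such that
\begin{equation}\label{units}
N_{L_\gP/K_\gp}(U_\gP)\subset U_\gp^D\qquad\text{for all }\gp\in T\text{ and all }\gP\mid\gp .
\end{equation}
Let $L_n$ be the layers of $L_\infty=LK_\infty$. Then $D^{\delta\ell^n}$ divides $[L:K]\,h(L_n)$ for all $n$. In particular, if $D=\ell^e$, then $\mu(L_\infty/L)\ge e\delta$.
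\end{Prop}

\begin{proof}
Let $T_n$ be the set of places of $K_n$ above $T$. Each $\gp\in T$ has $\ell^n$ places above it, all with completion $K_\gp$. Let $W_n$ be the open subgroup of $\cU_{K_n}$ obtained by replacing $U_\gp$ by $U_\gp^D$ for $\gp\in T_n$. The finite group $R_n=J_{K_n}/K_n^\times W_n$ contains
\[
\cU_{K_n}/E_{K_n}W_n\simeq\Big(\prod_{\gp\in T_n}U_\gp/U_\gp^D\Big)\Big/\text{image of }E_{K_n}.
\]
This subgroup is killed by $D$. By Dirichlet's theorem $E_{K_n}$ is generated by $r\ell^n$ elements, one of them a root of unity. So the order of the subgroup is a multiple of $D^{\delta\ell^n}$. The same is then true of $|R_n/R_n^D|=|R_n[D]|$.

Let $M_n/K_n$ be the class field attached to $R_n/R_n^D$. At a place above $T$, the local extension of $LK_n/K_n$ is some $L_\gP/K_\gp$. By \eqref{units}, the norm therefore maps $\cU_{LK_n}$ into $W_n$. Hence the abelian extension $LM_n/LK_n$ is unramified, and its degree divides $h(LK_n)$. This degree is $[M_n:K_n]/[M_n\cap LK_n:K_n]$. The denominator divides $[LK_n:K_n]$, which divides $[L:K]$. Thus $D^{\delta\ell^n}$ divides $[L:K]\,h(LK_n)$.

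To conclude, note that $L_n=LK_{n+n_0}$, where $K_{n_0}=L\cap K_\infty$.
\end{proof}

\begin{Sco}\label{split}
Suppose moreover that $T=\Spl(K_\infty/K)$, that $D=\ell^e$, and that
\begin{equation}\label{full}
N_{L_\gP/K_\gp}(L_\gP^\times)\subset K_\gp^{\times D}\qquad\text{for all }\gp\in T\text{ and all }\gP\mid\gp .
\end{equation}
Then the $\mu$-invariant of $\cC'(L_\infty)$ is also at least $e\delta$.
\end{Sco}

\begin{proof}
Let $X$ be the quotient of $\cC(L_\infty)$ by the decomposition groups above $T$. By \eqref{full}, the places above $T$ split completely in $LM_{n+n_0}/L_n$. This extension has exponent dividing $\ell^e$, so its intersection with $L_\infty$ has degree at most $\ell^e$ over $L_n$. If $\gamma$ generates $\Gal(L_\infty/L)$, it follows that
\[
\big|X/(\ell^e,\gamma^{\ell^n}-1)X\big|\ \ge\ \ell^{\,e\delta\ell^n-O(1)}.
\]
The structure theorem bounds the left side by $\ell^{\,\mu(X)\ell^n+O(1)}$. Hence $\mu(X)\ge e\delta$.

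Now consider a place of $L_\infty$ not above $T$. If it is tame, its residue field has no non-trivial $\ell$-extension, so its decomposition group in $X$ is trivial. The wild ones are finite in number and have procyclic decomposition groups. So the kernel of $X\to\cC'(L_\infty)$ is finitely generated over $\Zl$, and the two modules have the same $\mu$-invariant.
\end{proof}

Condition \eqref{full} implies \eqref{units}, and it can be met without increasing the number of places:

\begin{Lem}\label{Krasner}
There is a finite extension $L/K$ which satisfies \eqref{full} and has a single place above each $\gp\in T$.
\end{Lem}

\begin{proof}
For each $\gp\in T$, take the finite abelian extension of $K_\gp$ with norm group $K_\gp^{\times D}$. Enlarge these local fields so that their degrees over the $K_\gp$ are all equal. Choose a monic polynomial over $K$ which, at each $\gp\in T$, is close to the minimal polynomial of a generator of the enlarged field. By Krasner's lemma, a root of it generates a suitable $L$.
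\end{proof}

\Remark Under Leopoldt's conjecture the space of characters of $K$ has dimension $r+1$. Complete splitting imposes one linear condition at a tame place and $[K_\gp:\Ql]+1$ conditions at a wild place. Independent conditions can thus only give $\delta\le0$. The next two sections produce dependent ones.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Study of the tame case}

Fix $D\ge2$ and $m\ge3$. By Dirichlet's theorem we can choose:
\begin{itemize}
\item distinct primes $p_1,\dots,p_m\equiv3\pmod4$, not dividing $D\ell$, such that $\ell$ is inert in each of the fields $k_j=\QQ(\sqrt{-p_j})$;
\item primes $q_1,\dots,q_m\equiv1\pmod D$ such that $q_j$ splits in $k_j$ and is inert in $k_i$ for $i\ne j$.
\end{itemize}
Let $\gq_j$ be a place of $k_j$ above $q_j$. The field $K=k_1\cdots k_m$ has degree $2^m$ and $r=2^{m-1}$ complex places.

\subsection{Construction of the character}

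Let $h$ be the product of the class numbers of the $k_j$. By Lemma \ref{char} there are characters $\kappa$ of $\QQ$ and $\theta_j$ of $k_j$ with
\[
\kappa_\ell(x)=-\log x,\qquad \theta_{j,\ell}(x)=-\frac{\log(x/\bar x)}{\sqrt{-p_j}} .
\]
At tame places they take the values
\[
\kappa(q)=\log q,\qquad \theta_j(\gq)=\frac{\log(x/\bar x)}{h\sqrt{-p_j}}\quad\text{where }\gq^h=(x).
\]
If $\gq=\bar\gq$, then $x/\bar x$ is a root of unity and $\theta_j(\gq)=0$. Otherwise $x/\bar x$ has non-zero valuation at $\gq$ and $\theta_j(\gq)\ne0$. We may therefore put
\[
c_j=-\frac{\log q_j}{\theta_j(\gq_j)},\qquad
\varphi=\kappa\circ N_{K/\QQ}+\sum_{j=1}^m c_j\,\theta_j\circ N_{K/k_j}.
\]
For a prime $q\ne\ell$, let $I(q)$ be the set of indices $j$ such that $q$ splits in $k_j$. If $\gQ$ is a place of $K$ above $q$, with residue degree $f$, then
\begin{equation}\label{value}
\varphi(\gQ)=f\Big(\log q+\sum_{j\in I(q)}c_j\,\theta_j(\gQ\cap k_j)\Big).
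\end{equation}

\begin{Lem}\label{many}
Every wild place of $K$ ramifies in $K_\varphi$. The set $T$ of places of $K$ above $\gq_1,\dots,\gq_m$ has $m2^{m-2}$ elements, all of which split completely in $K_\varphi$.
\end{Lem}

\begin{proof}
The $\theta_{j,\ell}$ vanish on $\Zl^\times$. So at a wild place $\gL$, the restriction of $\varphi_\gL$ to $\Zl^\times$ is $-[K_\gL:\Ql]\log$, which is not zero.

The place $\gq_j$ is unramified with residue degree $2$ in $K/k_j$, so there are $2^{m-2}$ places above it. Since $I(q_j)=\{j\}$, formula \eqref{value} and the choice of $c_j$ show that $\varphi$ vanishes at these places.
\end{proof}

\subsection{Finiteness of the set of completely split places}

\begin{Prop}\label{finite}
The set $\Spl(K_\varphi/K)$ is finite.
\end{Prop}

\begin{proof}
Fix $I\subset\{1,\dots,m\}$ and put $d=|I|+1$. Take $t$ distinct primes $q\ne\ell$ with $I(q)=I$, each lying below a place $\gQ$ with $\varphi(\gQ)=0$. It suffices to bound $t$.

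For $j\in I$, write $(\gQ\cap k_j)^h=(x_{q,j})$ and put $\xi_{q,j}=x_{q,j}/\bar x_{q,j}$. Let $M$ be the $d\times t$ matrix with columns
\[
\big(\log q,\ (\log\xi_{q,j})_{j\in I}\big).
\]
By \eqref{value}, all the columns lie in the hyperplane $X_0+\sum_{j\in I}c_jX_j/(h\sqrt{-p_j})=0$. So $M$ has rank at most $d-1$.

The entries of $M$ are linearly independent over $\QQ$. Indeed, a relation between them gives the same relation between the principal ideals $(q)$ and $(\xi_{q,j})$ of $K$, since these are prime to $\ell$. Ideals attached to different $q$ have disjoint supports. For a given $q$, the $d$ ideals are non-trivial, and $\Gal(K/\QQ)$ acts on them through distinct characters: the trivial one and those of the $k_j$ for $j\in I$. So the relation is trivial.

Theorem \ref{trans}(i) now gives $dt/(d+t)\le d-1$, that is, $t\le d(d-1)$.
\end{proof}

\begin{Th}\label{tame}
Let $L$ be the cyclotomic field of conductor $p_1\cdots p_m\,q_1\cdots q_m$, and let $L_\infty=LK_\varphi$. Then $L_\infty/L$ is ramified at every wild place, and $\Spl(L_\infty/L)$ is finite. With $\delta=(m-2)2^{m-2}\ge2$, we have
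\[
D^{\delta\ell^n}\ \big|\ [L:K]\,h(L_n)\qquad\text{for all }n .
\]
For $D=\ell^e$ this gives $\mu(L_\infty/L)\ge e\delta$. For a prime $D=p\ne\ell$, the exponent of $p$ in $h(L_n)$ is at least $\delta\ell^n-O(1)$.
\end{Th}

\begin{proof}
A non-trivial inertia group in $K_\varphi/K$ is infinite, so it stays non-trivial after a finite base change. The finiteness of $\Spl(L_\infty/L)$ follows from Proposition \ref{finite} and Lemma \ref{char}(ii).

Take the set $T$ of Lemma \ref{many}, with $w_\gp=1$. Its excess is $m2^{m-2}-2^{m-1}=\delta$. At a place $\gp$ above $q_j$, the extension $L/K$ has ramification index $q_j-1$, a multiple of $D$. The norm of a local unit is thus a $D$-th power modulo $\gp$, hence a $D$-th power in $U_\gp$ because $q_j\nmid D$. So \eqref{units} holds, and Proposition \ref{bound} applies.
\end{proof}

\begin{Sco}
The number of completely split finite places of a $\Zl$-extension, when it is finite, is not bounded by a constant multiple of the degree of the base field. In $K_\varphi/K$ it is at least $\frac14[K:\QQ]\log_2[K:\QQ]$.
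\end{Sco}

\Example For $\ell=D=2$ and $m=3$ one can take $(p_1,p_2,p_3)=(3,11,19)$ and $(q_1,q_2,q_3)=(13,53,17)$. Condition \eqref{units} already holds for
\[
L=\QQ\big(\sqrt{-3},\sqrt{-11},\sqrt{-19},\sqrt{13\cdot17\cdot53}\,\big).
\]
This field of degree $16$ therefore has a $\ZZ_2$-extension with $\mu\ge2$ and finitely many completely split places.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Study of the wild case}

From now on $F$ is a totally real field of degree $g=d+d'$ with exactly two wild places $\gl$ and $\gl'$, of local degrees $d>d'$. We also ask that its normal closure have Galois group $S_g$.

Such fields exist for all $d>d'\ge1$, by weak approximation and Krasner's lemma. One takes a polynomial with $g$ distinct real roots, which is $\ell$-adically close to a product of irreducible polynomials of degrees $d$ and $d'$, and whose factorizations modulo three auxiliary primes force the group $S_g$.

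If $K$ is a totally imaginary extension of $F$, the places of $K$ above $\gl$ account for more than half of $[K:\QQ]$. They will thus have positive excess. Our aim is to make them, and only them, split completely in a $\Zl$-extension of a suitable $K$.

\subsection{Characters attached to a quadratic extension}

Let $k/F$ be a quadratic extension in which $\gl$ does not split, with conjugation $x\mapsto\bar x$. Let $u$ be the number of real places of $F$ that split in $k$. By Dirichlet's theorem, the group $\{\varepsilon/\bar\varepsilon:\varepsilon\in E_k\}$ has rank $u$. Fix multiplicatively independent elements $\eta_a=\varepsilon_a/\bar\varepsilon_a$ in it, for $1\le a\le u$.

Let $V$ be the $(-1)$-eigenspace of conjugation in $k\otimes_FF_{\gl'}$. It has dimension $d'$ over $\Ql$. Define
\[
\rho:U_\ell\to V,\qquad \rho(x)=\log(x'/\bar x'),
\]
where $x'$ is the component of $x$ above $\gl'$. By Lemma \ref{char}, each linear form $f$ on $V$ which kills $\rho(\varepsilon_1),\dots,\rho(\varepsilon_u)$ defines a character $\theta$ of $k$ with $\theta_\ell=f\circ\rho$. Let $\cA(k)$ be the $\Ql$-space of these characters.

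\begin{Lem}\label{vanish}
Every $\theta\in\cA(k)$ satisfies $\theta_\gL=0$, where $\gL$ is the place of $k$ above $\gl$.
\end{Lem}

\begin{proof}
By construction $\theta_\gL$ kills $U_\gL$. By the uniqueness in Lemma \ref{char}(i), we have $\theta(\bar x)=-\theta(x)$ for every idèle $x$. Since $\gL$ is fixed by conjugation, $\theta_\gL$ also kills $F_\gl^\times$. Finally, $U_\gL F_\gl^\times$ has finite index in $k_\gL^\times$.
\end{proof}

\begin{Prop}\label{detect}
Assume one of the following:
\begin{itemize}
\item[(a)] $u=1$ and $d'\ge3$;
\item[(b)] $d'\ge u+1$ and Hypothesis {\rm(AI)} holds.
\end{itemize}
Let $\gQ$ be a place of $k$ which lies above $\gl'$, or above a tame place of $F$ that splits in $k$. Then $\theta_\gQ\ne0$ for some $\theta\in\cA(k)$.
\end{Prop}

\begin{proof}
Suppose first that $\gQ\mid\gl'$. Then $\rho(U_\gQ)$ spans $V$, whether or not $\gl'$ splits in $k$. So any non-zero $f$ will do, and one exists because $d'>u$.

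Now let $\gQ$ be tame, with $\gQ\ne\bar\gQ$. Write $\gQ^h=(x)$ and $\xi=x/\bar x$. By Lemma \ref{char}(i), it suffices to show that $\rho(\varepsilon_1),\dots,\rho(\varepsilon_u),\rho(x)$ are linearly independent over $\Ql$.

Extend each of the $d'$ embeddings $F\to\overline\QQ_\ell$ which induce $\gl'$ to an embedding $\sigma_i$ of $k$. Each $\sigma_i$ extends to a $\Ql$-algebra homomorphism on $k\otimes_FF_{\gl'}$ which commutes with $\log$. So it is enough to prove that the matrix $M$ with rows
\[
\big(\log\sigma_i\eta_1,\ \dots,\ \log\sigma_i\eta_u,\ \log\sigma_i\xi\big)
\]
has rank $u+1$. We shall use the fact that $\xi$ and the $\eta_a$ have absolute value $1$ at every complex place of $k$.\smallskip

$(a)$ Write $\eta=\eta_1$ and keep the first three rows. The two columns are independent over $\QQ$, because $\xi$ has non-zero valuation at $\gQ$ and $\eta$ is a unit of infinite order.

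An integral relation $(a_1,a_2,a_3)$ between the rows makes $\prod_i(\sigma_i\eta)^{a_i}$ a root of unity. Let $\tau$ be the unique real embedding of $F$ that splits in $k$. Given $i$, choose $\iota:\overline\QQ\to\CC$ such that $\iota\sigma_i$ restricts to $\tau$ on $F$. Then $\iota\sigma_i\eta$ is real and different from $\pm1$, whereas $|\iota\sigma_j\eta|=1$ for $j\ne i$. Hence $a_i=0$. So the rows are independent over $\QQ$, and Theorem \ref{trans}(ii) applies.\smallskip

$(b)$ Keep the first $u+1$ rows. Let $Y$ be the group generated by the $\sigma_i\eta_a$ and the $\sigma_i\xi$, and let $y_1,\dots,y_s$ be a basis of $Y$ modulo torsion. The elements of $Y$ are units at $\ell$, so the $\log y_i$ are linearly independent over $\QQ$. Expressing the entries in this basis gives
\[
\det M=P(\log y_1,\dots,\log y_s)
\]
for a polynomial $P$ with integer coefficients. By (AI) it suffices to show that $P\ne0$. For this we may replace $\log$ in $M$ by any homomorphism $\omega:Y\to\RR$.

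Since the Galois group is $S_g$, we can choose $\iota:\overline\QQ\to\CC$ such that $\iota\sigma_1,\dots,\iota\sigma_u$ restrict to the $u$ real embeddings of $F$ that split in $k$. Then $\iota\sigma_{u+1}$ is a complex embedding of $k$. Choose also a valuation $v:\overline\QQ^\times\to\QQ$ with $v(\sigma_{u+1}\xi)\ne0$, and put $\omega(y)=\ln|\iota y|+v(y)$. The last row becomes $(0,\dots,0,v(\sigma_{u+1}\xi))$. The upper left $u\times u$ block becomes $(\ln|\iota\sigma_i\eta_a|)$, which is invertible by Dirichlet's theorem. Hence $P\ne0$.
\end{proof}

\subsection{Families of quadratic extensions}

The argument of Lemma \ref{vanish} shows that $\cA(k)$ also vanishes above every tame place that does not split in $k$. We therefore need several quadratic extensions, such that each tame place splits in one of them.

Suppose that $g=mu$, where $m\ge3$ and $u\ge1$ are both odd. Partition the real places of $F$ into sets $\Sigma_1,\dots,\Sigma_m$ of size $u$. Let $b_1,\dots,b_{m-1}$ be non-trivial classes in $F_\gl^\times/F_\gl^{\times2}$ with non-trivial product. We take for $b_1$ the class which defines the unramified quadratic extension, and for $b_{m-1}$ the class of a uniformizer. Their Hilbert symbol is then $(b_1,b_{m-1})_\gl=-1$. Let $B$ be the subgroup generated by the $b_j$.

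\begin{Prop}\label{family}
There are quadratic extensions $k_1,\dots,k_m$ of $F$ such that:
\begin{itemize}
\item[(i)] the real places which split in $k_j$ are those of $\Sigma_j$;
\item[(ii)] $\gl$ splits in none of the $k_j$;
\item[(iii)] $K=k_1\cdots k_m$ is totally imaginary, has degree $2^{m-1}$ over $F$, and has $2^{m-1}/|B|$ places above $\gl$;
\item[(iv)] every tame place of $F$ splits in at least one $k_j$.
\end{itemize}
\end{Prop}

\begin{proof}
For $j<m$, call an element of $F^\times$ {\em $j$-admissible} if it is positive on $\Sigma_j$, negative at the other real places, and has class $b_j$ at $\gl$.

For $j\le m-2$, choose a $j$-admissible $\beta_j$ by weak approximation. We ask in addition that $\beta_1$ be a square at $\gl'$ and at every dyadic place other than $\gl$. Let $S$ be the set of tame places which ramify in $F(\sqrt{\beta_1},\dots,\sqrt{\beta_{m-2}})$.

Let $\gm$ be a modulus made up of the real places and of high powers of $\gl$, $\gl'$ and the places in $S$. Take an $(m-1)$-admissible $\beta$ close to $1$ at $\gl'$ and on $S$. Then $(\beta)=\gl^a\gb$ with $\gb$ prime to $\gm$. The ray class of $\gb$ modulo $\gm$ contains a prime $\gr\nmid2\gm$. Multiplying $\beta$ by a suitable element congruent to $1$ modulo $\gm$, we obtain an $(m-1)$-admissible $\beta_{m-1}$ which is a square at each place of $S$ and satisfies $(\beta_{m-1})=\gl^a\gr$. Put
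\[
\beta_m=\beta_1\cdots\beta_{m-1},\qquad k_j=F(\sqrt{\beta_j})\quad(1\le j\le m).
\]

Since $m$ is odd, $\beta_m$ is positive exactly on $\Sigma_m$. This gives (i), and (ii) follows from the choice of the $b_j$.

For a non-empty $I\subset\{1,\dots,m-1\}$, the product $\prod_{j\in I}\beta_j$ is negative on $\Sigma_m$ if $|I|$ is odd, and negative on each $\Sigma_j$ with $j\in I$ if $|I|$ is even. So it is not a square, and $[K:F]=2^{m-1}$. The local degree of $K/F$ at $\gl$ is $|B|$, and $K$ is totally imaginary by (i). This gives (iii).

For (iv), let $\gq$ be a tame place. There are four cases.
\begin{itemize}
\item If $\gq$ is dyadic, it splits in $k_1$.
\item If $\gq\in S$, it splits in $k_{m-1}$.
\item If $\gq=\gr$, we apply the product formula to $(\beta_1,\beta_{m-1})$. This symbol is $-1$ at $\gl$ and at exactly $(m-2)u$ real places, an odd number. It is $1$ at $\gl'$ and on $S$, where one of its arguments is a square. It is $1$ at the other tame places different from $\gr$, where $k_1/F$ is unramified and $\beta_{m-1}$ is a unit. Hence it is $1$ at $\gr$. As $\gr$ is unramified in $k_1$ and $\beta_{m-1}$ is a uniformizer there, $\gr$ splits in $k_1$.
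\item Otherwise $\gq$ is unramified in $K$. The product of the quadratic characters of $k_1,\dots,k_m$ is trivial. Since $m$ is odd, they cannot all take the value $-1$ at $\gq$. \qedhere
\end{itemize}
\end{proof}

\begin{Prop}\label{exact}
Suppose that $u$ and $d'$ satisfy {\rm(a)} or {\rm(b)} of Proposition \ref{detect}. Then for every $e\ge1$ there is a $\Zl$-extension $L_\infty/L$ of a number field in which exactly $2^{m-1}/|B|$ finite places split completely, all of them wild, and for which
\[
\mu(L_\infty/L)\ \ge\ \mu\big(\cC'(L_\infty)\big)\ \ge\ 2^{m-2}(d-d')\,e .
\]
\end{Prop}

\begin{proof}
Take the fields of Proposition \ref{family}, and let $T$ be the set of places of $K$ above $\gl$. Consider the finite-dimensional space
\[
\cA=\sum_{j=1}^m\cA(k_j)\circ N_{K/k_j}
\]
of characters of $K$. By Lemma \ref{vanish}, $\varphi_\gp=0$ for all $\varphi\in\cA$ and all $\gp\in T$.

Let $\gp\notin T$ be a finite place of $K$. It lies above $\gl'$, or above a tame place of $F$ which splits in some $k_j$. By Proposition \ref{detect} and Lemma \ref{char}(ii), the condition $\varphi_\gp=0$ defines a proper subspace of $\cA$. Since $\Ql$ is uncountable, countably many proper subspaces cannot cover $\cA$. So there is a non-zero $\varphi\in\cA$ with $\Spl(K_\varphi/K)=T$.

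Take $D=\ell^e$ and $w_\gp=[K_\gp:\Ql]$. The excess of $T$ is
\[
\delta=2^{m-1}d-2^{m-2}(d+d')=2^{m-2}(d-d')>0 .
\]
Let $L$ be given by Lemma \ref{Krasner}, and put $L_\infty=LK_\varphi$. By Lemma \ref{char}(ii), the set $\Spl(L_\infty/L)$ consists of the $|T|$ places above $T$. Scholium \ref{split} gives the lower bound.
\end{proof}

\subsection{Towers in which no tame place splits completely}

\begin{Th}\label{wild}
Let $\ell$ be a prime and $e\ge1$. There is a $\Zl$-extension $L_\infty/L$ of a number field, in which every tame place is finitely decomposed, such that
\[
\mu(L_\infty/L)\ \ge\ \mu\big(\cC'(L_\infty)\big)\ \ge\ 32\,e .
\]
The set $\Spl(L_\infty/L)$ has $16$ elements if $\ell$ is odd, and one element if $\ell=2$.
\end{Th}

\begin{proof}
Apply Proposition \ref{exact} with $m=7$, $u=1$, $d=4$ and $d'=3$, so that (a) holds.

If $\ell$ is odd, take $b_2=\dots=b_5=b_1$. The product of the $b_j$ is $b_1b_6\ne1$, and $|B|=4$.

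If $\ell=2$, the space $F_\gl^\times/F_\gl^{\times2}$ has dimension $d+2=6$ over $\mathbb F_2$. Complete $b_1,b_6$ to a basis $b_1,\dots,b_6$. Then $|B|=64$.
\end{proof}

For an abelian variety $A$, the {\em fine Selmer group} over $L_\infty$ is the group of classes in $H^1(L_\infty,A[\ell^\infty])$ which are locally trivial everywhere. For an elliptic curve and the cyclotomic $\Zl$-extension, Conjecture A of Coates and Sujatha \cite{CS} predicts that its $\ell$-torsion subgroup is finite.

\begin{Cor}\label{fine}
Let $A\ne0$ be an abelian variety over a number field. Some finite extension $L$ of that field has a $\Zl$-extension, in which every tame place is finitely decomposed, over which the fine Selmer group of $A$ has infinite $\ell$-torsion subgroup.
\end{Cor}

\begin{proof}
Enlarge the field $L$ of Theorem \ref{wild} so that $A$ and all the points of $A[\ell]$ are defined over it. Condition \eqref{full} still holds, so $\cC'(L_\infty)$ has positive $\mu$-invariant. Hence $\operatorname{Hom}(\cC'(L_\infty),A[\ell])$ is an infinite group of everywhere locally trivial classes in $H^1(L_\infty,A[\ell])$. The map from the latter group to $H^1(L_\infty,A[\ell^\infty])$ has finite kernel.
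\end{proof}

\subsection{Towers with a single completely split place}

For odd $\ell$, a wild completion has only two independent quadratic extensions. To obtain a single place from Proposition \ref{exact} we must therefore take $m=3$, which is incompatible with (a).

\begin{Th}\label{one}
Let $\ell$ be a prime for which Hypothesis {\rm(AI)} holds, and let $e\ge1$. There is a $\Zl$-extension $L_\infty/L$ of a number field in which exactly one finite place splits completely, such that
\[
\mu(L_\infty/L)\ \ge\ \mu\big(\cC'(L_\infty)\big)\ \ge\ 2e .
\]
\end{Th}

\begin{proof}
Apply Proposition \ref{exact} with $m=3$, $u=3$, $d=5$ and $d'=4$, so that (b) holds. Here $B=\langle b_1,b_2\rangle$ has order $4=2^{m-1}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{\sc Index of the main notation}
\addcontentsline{toc}{section}{Index of the main notation}

\noindent{\bf Fields and places}

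$K_\varphi$: the $\Zl$-extension cut out by the character $\varphi$;

$\Spl(K_\infty/K)$: the set of finite places which split completely in $K_\infty/K$;

$F$: a totally real field with two wild places $\gl,\gl'$, of local degrees $d>d'$;

$\delta=\sum_{\gp\in T}w_\gp-r$: the excess of a set $T$ of completely split places.\smallskip

\noindent{\bf Idèles and characters}

$J_K$, $\cU_K$, $E_K$: the idèles, the unit idèles and the units of $K$;

$\varphi_\gp$, $\varphi_\ell$: the restrictions of $\varphi$ to $K_\gp^\times$ and to $U_\ell=\prod_{\gp\mid\ell}U_\gp$;

$\cA(k)$: the space of characters attached to a quadratic extension $k/F$.\smallskip

\noindent{\bf Galois groups}

$\cC(K_\infty)$: the unramified Iwasawa module;

$\cC'(K_\infty)$: its quotient by all the decomposition groups.

\end{document}
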